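\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\tip}{\operatorname{tip}}
\newcommand{\rt}{\operatorname{rt}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\title{A short proof of the Green--Solberg resolution theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Green and Solberg construct projective resolutions over a quotient $kQ/I$ of
a path algebra by repeatedly finding a right Gr\"obner basis of an
intersection $F\cap PI$. We give a short proof of their theorem. By the
modular law the intersection is a direct summand of $PI$. Its tips can
therefore be read off from those of $I$, and the new generators are
projections of relations.
\end{abstract}

\maketitle

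\section{Introduction}

A Gr\"obner basis for the relations of an algebra can be used to resolve its
modules. Anick \cite{A} did this for the trivial module of an augmented
algebra, building the differentials together with a splitting; see \cite{ML}
for a recent account. Anick and Green \cite{AG} treated vertex simple modules
over quotients of path algebras. Later constructions use rewriting \cite{K}
or algebraic Morse theory on the bar complex \cite{Sk,JW,CLZ}. Green and
Solberg \cite{GS} gave an algorithm for more general modules, based on a
filtration introduced by Green, Solberg and Zacharia \cite{GSZ}.

The main theorem of Green and Solberg, \cite[Theorem 3.1]{GS}, is the
inductive step of that algorithm. Let $I$ be an ideal of a path algebra $R$,
and write an $R/I$-module as $P/(F\oplus F')$, where $P$ is projective over
$R$ and $F'\subseteq PI$. The theorem gives an explicit right Gr\"obner basis
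of $F\cap PI$. Its proof in \cite{GS} has three parts. An element is built
from each overlap by cancelling tips and estimating what remains. The
resulting family is checked, by cases, to be right tip-reduced. Finally a
minimal counterexample, again split into cases, shows that it generates.

The aim of this paper is to replace these three arguments by the identity
\[PI=(F\cap PI)\oplus F'.\]
The two summands have no tip in common. So the minimal tips of $F\cap PI$ are
those of $PI$ with those of $F'$ deleted, and they are known before any
element is constructed. Projecting the relations along $F'$ produces elements
with these tips. No overlap has to be examined.

Section \ref{sec:prelim} contains the two lemmas that are needed. The first
is a standard fact due to Green \cite{G}, which we reprove. Section
\ref{sec:main} proves the main theorem. The other results of \cite{GS} are
then recovered: the resolution and its finiteness in Section \ref{sec:res},
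the algorithm, under a weaker hypothesis, in Section \ref{sec:alg}, and the
variant for Koszul algebras in Section \ref{sec:koszul}. The construction is
that of \cite{GS}; our contribution is the proof in Section \ref{sec:main}.
Comparing the tips of a sum with those of an intersection is a familiar device
for polynomial ideals; see \cite{CS}. No result from the papers cited is used
without proof.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and proves two lemmas on tips.

Let $k$ be a field, $Q$ a finite quiver and $R=kQ$. Paths are composed from
left to right, vertices are paths of length zero, and modules are right
modules. A nonzero element $x$ of a module is \emph{right uniform} if $x=xv$
for some vertex $v$. A nonzero $x\in R$ is \emph{uniform} if $x=uxv$ for some
vertices $u,v$. Fix an admissible order on the paths. We use only that it is a
well-order preserved by multiplication on either side, whenever the products
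are nonzero.

Let $P=\bigoplus_{h\in T_0}f^0_hR$, where $f^0_hR$ is a copy of $v_hR$ and
$f^0_h$ corresponds to the vertex $v_h$. The \emph{monomials} $f^0_hp$, with
$p$ a path starting at $v_h$, form a basis of $P$. We call $P$ \emph{ordered}
if its monomials are well-ordered so that
\begin{equation}\label{eq:order}
m<m'\ \Rightarrow\ mp<m'p,\qquad\qquad p<p'\ \Rightarrow\ mp<mp'
\end{equation}
for all monomials $m,m'$ and paths $p,p'$ for which the products are nonzero.
One example is $R$ itself. Another is the order used in \cite{GS}, which
compares the paths first and breaks ties by a well-order on $T_0$. From now on
$P$ is ordered.

The \emph{tip} of a nonzero $x\in P$ is the largest monomial occurring in it.
If $x=xv\in P$ and $r=vr\in R$ are nonzero, then \eqref{eq:order} gives
\begin{equation}\label{eq:mult}
\tip(xr)=\tip(x)\tip(r).
\end{equation}
We call $m$ a \emph{prefix} of $mp$, and $mp$ an \emph{extension} of $m$. The
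prefixes of a monomial form a finite chain. A family in $P$ is \emph{reduced}
if its members are right uniform and the tip of none is a prefix of the tip of
another. In \cite{GS} this is called right uniform and right tip-reduced.

For a submodule $A$ of $P$, let $\tip A$ be the set of tips of its nonzero
elements. If $\tip x$ ends at $v$, then $xv$ has the same tip as $x$. So every
element of $\tip A$ is the tip of a right uniform element of $A$, and $\tip A$
is closed under extension by \eqref{eq:mult}. A \emph{root} of $A$ is an
element of $\tip A$ with no proper prefix in $\tip A$. We write $\rt A$ for
the set of roots. A \emph{right Gr\"obner basis} of $A$ is a family in $A$
whose tips include a prefix of every element of $\tip A$.

\begin{lem}[\cite{G}]\label{lem:basis}
For a family $B$ of right uniform elements of a submodule $A$ of $P$, the
following are equivalent.
\begin{enumerate}
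\item[(a)] $B$ is reduced and generates $A$.
\item[(b)] $\tip$ maps $B$ bijectively onto $\rt A$.
\end{enumerate}
In that case the nonzero products $bp$, with $b\in B$ and $p$ a path, form a
basis of $A$ which $\tip$ maps bijectively onto $\tip A$. In particular
$A=\bigoplus_{b\in B}bR$, and $B$ is a right Gr\"obner basis of $A$.
\end{lem}
\begin{proof}
Either condition makes $B$ reduced. As the prefixes of a monomial form a
chain, the nonzero products $bp$ then have distinct tips $\tip(b)p$. So they
are linearly independent, and the tip of any nonzero linear combination of
them is the tip of one of them. Under (a) they span $A$, so $\tip A$ consists
of the monomials $\tip(b)p$, and (b) follows. Under (b) every nonzero
$x\in A$ has the same tip as some $bp$, and subtracting a scalar multiple of
$bp$ cancels that tip. Since the monomials are well-ordered, repeating this
ends at $0$. This gives (a).
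\end{proof}

Choosing one element for each root shows that every submodule of $P$ has a
reduced generating family.

\begin{lem}\label{lem:split}
Let $A,A'$ be submodules of $P$ with $\tip A\cap\tip A'=\emptyset$. If
$x\in A$ and $x'\in A'$ are not both zero, then $\tip(x+x')$ is $\tip x$ or
$\tip x'$. Moreover
\[\rt(A+A')=\rt A\sqcup\rt A'.\]
\end{lem}
\begin{proof}
Distinct tips cannot cancel. This gives the first claim, and hence
$\tip(A+A')=\tip A\sqcup\tip A'$. Both parts are closed under extension, so no
element of one has a prefix in the other.
\end{proof}

Now let $I$ be an ideal of $R$, let $\Lambda=R/I$, and let $\calG$ be a
uniform tip-reduced Gr\"obner basis of $I$. Thus $\calG$ consists of uniform
elements of $I$, the tip of none is a subpath of the tip of another, and
$\tip I$ is the set of paths containing $\tip g$ for some $g\in\calG$. A path
$q$ is therefore a root of $I$ exactly when it contains such a tip and every
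occurrence of one ends where $q$ ends. In that case $q=q'\tip(g)$ for a unique
$g\in\calG$, the \emph{end relation} of $q$. We put
\[g_q=q'g,\qquad \rt\calG=\{g_q\mid q\in\rt I\}.\]
The element $g_q$ of $I$ is uniform and has tip $q$. Since
$PI=\bigoplus_hf^0_hI$, we have
\begin{equation}\label{eq:PI}
\rt(PI)=\{f^0_hq\mid h\in T_0,\ q\in\rt I,\ q\text{ starts at }v_h\}.
\end{equation}

\section{The main step}\label{sec:main}

In this section we describe the elements of Green and Solberg and prove their
theorem.

Let $M$ be a $\Lambda$-module. The input is an exact sequence of $R$-modules
\begin{equation}\label{eq:pres}
0\to K\to P\to M\to0
\end{equation}
with $P$ ordered, together with a reduced generating family
$\{f^1_i\}_{i\in T_1}\cup\{{f^1_j}'\}_{j\in U_1}$ of $K$ in which every
${f^1_j}'$ lies in $PI$. Every $M$ admits such data. Let $F$ and $F'$ be
generated by the $f^1_i$ and by the ${f^1_j}'$ respectively. By Lemma
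\ref{lem:basis}, and because $MI=0$,
\begin{equation}\label{eq:hyp}
K=F\oplus F',\qquad \tip F\cap\tip F'=\emptyset,\qquad
F'\subseteq PI\subseteq K.
\end{equation}
Let $\rho\colon K\to F$ be the projection along $F'$.

For a path $p$, let $X(p)$ be the set of roots of $I$ having $p$ as a prefix.
Let $N(p)$ consist of those $q\in X(p)$ of the form $q=pz\tip(g)$, with $z$ a
path and $g$ the end relation of $q$. Put $O(p)=X(p)\setminus N(p)$. These are
the sets drawn in \cite[Section 3]{GS}: a root lies in $O(p)$ when the tip of
its end relation shares an arrow with the prefix $p$. We allow $p$ to be a
vertex, and we allow $q=p$. Write $\tip f^1_i=f^0_{i^*}p_i$, and set
\[T_2=\{(i,q)\mid i\in T_1,\ q\in O(p_i)\},\qquad
U_2=\{(i,q)\mid i\in T_1,\ q\in N(p_i)\}.\]
For $s=(i,q)$, where $q$ has end relation $g$, define
\[
f^2_s=c\,\rho(f^0_{i^*}g_q)\quad\text{if }s\in T_2,\qquad\qquad
{f^2_s}'=f^1_izg\quad\text{if }s\in U_2\text{ and }q=p_iz\tip(g).
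\]
Here $c$ is the tip coefficient of $f^1_i$ divided by that of $g$.

These are exactly the elements of \cite{GS}. For ${f^2_s}'$ the definition is
the same. For $f^2_s$, Green and Solberg write $q=p_iw$ and subtract from
$f^1_iw$ the $F$-component of $f^1_iw-cf^0_{i^*}g_q$. Since $\rho$ fixes
$f^1_iw$, what remains is $c\rho(f^0_{i^*}g_q)$.

\begin{thm}[{\cite[Theorem 3.1]{GS}}]\label{thm:main}
We have
\[F\cap PI=\Bigl(\bigoplus_{s\in T_2}f^2_sR\Bigr)\oplus
\Bigl(\bigoplus_{s\in U_2}{f^2_s}'R\Bigr).\]
The family $\{f^2_s\}_{s\in T_2}\cup\{{f^2_s}'\}_{s\in U_2}$ is a right
uniform, right tip-reduced right Gr\"obner basis of $F\cap PI$, and every
${f^2_s}'$ lies in $FI$.
\end{thm}
\begin{proof}
Put $W=F\cap PI$. If $x\in PI$, then $x-\rho(x)\in F'\subseteq PI$, so
$\rho(x)\in W$. Hence $PI=W\oplus F'$. By \eqref{eq:hyp} the summands have no
tip in common, so Lemma \ref{lem:split} gives
\[\rt(PI)=\rt W\sqcup\rt F'.\]
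The first part lies in $\tip F$ and the second is disjoint from it. Thus the
roots of $W$ are those roots of $PI$ that extend some $\tip f^1_i$, and this
$i$ is unique. By \eqref{eq:PI}, the map $(i,q)\mapsto f^0_{i^*}q$ is a
bijection from $T_2\sqcup U_2$ onto $\rt W$.

By Lemma \ref{lem:basis} it remains only to see that the element indexed by
$s=(i,q)$ is right uniform, lies in $W$ and has tip $f^0_{i^*}q$. For
${f^2_s}'=f^1_izg\in FI\subseteq W$ this follows from \eqref{eq:mult}. For
$f^2_s$, note that $x=f^0_{i^*}g_q\in PI$ is right uniform with tip
$f^0_{i^*}q\notin\tip F'$. By Lemma \ref{lem:split}, its component
$\rho(x)\in W$ has the same tip, and it is right uniform because $\rho$ is
$R$-linear.
\end{proof}

\section{Constructing the resolution}\label{sec:res}

We now iterate the main step and determine when the result is finitely
generated in each degree.

Let $\Omega=K/PI$ be the kernel of $P/PI\to M$. Since $K=F+PI$, there is an
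exact sequence
\begin{equation}\label{eq:next}
0\to F\cap PI\to F\to\Omega\to0.
\end{equation}
We give $F$ the order induced from $P$, as in Schreyer's method for syzygies
\cite{Sc}. By Lemma \ref{lem:basis}, the map $f^1_ip\mapsto\tip(f^1_i)p$ is a
bijection from the monomials of $F$ onto $\tip F$, and it commutes with right
multiplication by paths. Pulling back the order of $P$ therefore makes $F$ an
ordered module. The bijection takes the tip of an element computed in $F$ to
its tip computed in $P$, and it preserves prefixes. So the family of Theorem
\ref{thm:main} is reduced in $F$ as well, and \eqref{eq:next} is again an
input for the main step.

The choice of order on $F$ matters. In \cite[Example 3.2]{GS}, where
$I=(ab-cd,be)$, take a length-lexicographic order with $a>c$ and $d>b$. The
main step gives $f^1_1b-f^1_2d$ and $f^1_2de$. If $F$ were ordered by
comparing paths first, their tips would be $f^1_2d$ and $f^1_2de$, and the
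family would not be reduced.

Put $F^0=P$, $F^1=F$ and $K^1=K$. Iteration gives, for every $n\ge1$, a reduced
generating family $\{f^n_s\}_{s\in T_n}\cup\{{f^n_s}'\}_{s\in U_n}$ of a
submodule $K^n$ of $F^{n-1}$ such that
\begin{equation}\label{eq:rec}
F^n=\bigoplus_{s\in T_n}f^n_sR,\qquad K^n=F^n+F^{n-1}I,\qquad
K^{n+1}=F^n\cap F^{n-1}I.
\end{equation}
Let $L^n=F^n/F^nI$, and let $\partial_n\colon L^n\to L^{n-1}$ be induced by
the inclusion $F^n\subseteq F^{n-1}$.

\begin{thm}[\cite{GSZ,GS}]\label{thm:res}
The sequence $\cdots\to L^2\to L^1\to L^0\to M\to0$ is a projective
$\Lambda$-resolution of $M$.
\end{thm}
\begin{proof}
Each $L^n$ is a direct sum of modules $v\Lambda$ with $v$ a vertex. By
\eqref{eq:rec}, the kernel of the map leaving $L^n$ and the image of
$\partial_{n+1}$ both equal $K^{n+1}/F^nI$.
\end{proof}

The next statement covers \cite[Propositions 4.2--4.4]{GS}.

\begin{prop}\label{prop:finite}
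\begin{enumerate}
\item[(a)] If $\calG$, $T_0$ and $T_1$ are finite, then every $L^n$ is
finitely generated.
\item[(b)] If $M$ is finitely presented over $R$, then $T_0$, $T_1$ and $U_1$
can be chosen finite.
\item[(c)] A finite dimensional $M$ is finitely presented over $R$. If
$\Lambda$ is finite dimensional, then $\rt\calG$ is finite.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Every element of $O(p)$ is $pw$, where $w$ is a proper suffix of $\tip g$
for some $g\in\calG$. Hence $|T_{n+1}|\le C|T_n|$ for $n\ge1$, where $C$ is
the sum of the lengths of these tips.

(b) Take $P$ and $K$ finitely generated. A finitely generated module is not an
infinite direct sum of nonzero submodules.

(c) Take $T_0$ finite. The monomials outside $\tip K$ are linearly independent
modulo $K$, so there are finitely many. A root of $K$ is either some $f^0_h$
or one of these monomials times an arrow. So $\rt K$ is finite, and $K$ is
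finitely generated by Lemma \ref{lem:basis}. The same count applies to
$I\subseteq R$.
\end{proof}

\begin{example}\label{ex:poly}
Let $R=k\langle x_1,x_2,x_3\rangle$, ordered length-lexicographically with
$x_1<x_2<x_3$. Let $\calG$ consist of the $r_{ji}=x_jx_i-x_ix_j$ with $j>i$,
and let $M=k$. Take $P=R$, $f^1_i=x_i$ and $F'=0$. Then the $f^2_s$ are the
three $r_{ji}$, and the ${f^2_s}'$ include $x_2r_{31}$ and $x_1r_{32}$. The
set $T_3$ has one element, which corresponds to the root $x_3\cdot x_2x_1$ of
$F^1I$. From
\[x_3r_{21}=(r_{32}x_1-r_{31}x_2+r_{21}x_3)+(x_2r_{31}-x_1r_{32})\]
we read off $f^3=\rho(x_3r_{21})=r_{32}x_1-r_{31}x_2+r_{21}x_3$. The set $T_4$
is empty, and the result is the Koszul complex.
\end{example}

\section{Computational aspects}\label{sec:alg}

This section shows that the construction is an algorithm. We assume that
arithmetic in $k$ and comparison of paths are effective, and we order $P$ as
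in \cite{GS}. Part (b) below is \cite[Theorem 5.2]{GS}. Part (a) also applies
when $\rt\calG$ is infinite, as it is in Example \ref{ex:poly}.

\begin{thm}\label{thm:alg}
Any finite number of the maps $\partial_n$ can be computed from either of the
following inputs.
\begin{enumerate}
\item[(a)] A finite $\calG$ and a finite presentation of $M$ over $R$.
\item[(b)] A finite $\rt\calG$ and a finite presentation of $M$ over
$\Lambda$. In this case the sets $U_n$ are finite too, and all the $f^n_s$
and ${f^n_s}'$ can be listed.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Split the given generators of $K$ into right uniform parts. While the tip
of one is a prefix of the tip of another, cancel the latter tip by a right
multiple of the former element, discarding zeros. Each step lowers a tip or
removes an element, so this stops at a finite reduced generating family.
Division by $\calG$ tells which of its members lie in $PI$; take these as the
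${f^1_j}'$.

Suppose that the $f^n_s$ are known. We find $T_{n+1}$ by testing the finitely
many candidates in the proof of Proposition \ref{prop:finite}(a). It remains
to evaluate the projection $K^n\to F^n$, since the coefficients of the
$f^{n+1}_s$ in terms of the $f^n_i$ form the matrix of $\partial_{n+1}$. This
is done by the repeated subtraction in Lemma \ref{lem:basis}. All it requires
is to find, for $m\in\tip K^n$, the member of the family whose tip is a prefix
of $m$. For $n=1$ the family is finite. For $n\ge2$, write $m=f^{n-1}_iw$ and
try the finitely many $f^n_s$. If none fits, the member sought is some
${f^n_s}'=f^{n-1}_izg$. Here $z\tip(g)$ is a suffix of a root of $I$, so it is
the shortest prefix of $w$ lying in $\tip I$. Thus $z$ and $g$ can be read off
from $w$.

(b) We have $\calG\subseteq\rt\calG$, so $\calG$ is finite. By \eqref{eq:PI}
and Lemma \ref{lem:basis}, the finitely many $f^0_hg_q$ generate $PI$.
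Together with lifts of the columns of the presentation matrix they generate
$K$, so (a) applies. Finally, every $N(p)$ is a subset of the finite set
$\rt I$.
\end{proof}

\section{Linear modules over Koszul algebras}\label{sec:koszul}

For completeness we recover \cite[Theorem 6.1]{GS}. The proof of part (b)
follows the linear algebra method suggested at the end of \cite{GS}.

Grade $R$ by path length and denote homogeneous components by subscripts. Let
$\Lambda$ be Koszul, with $I$ generated by $I_2$. Let $M$ be \emph{linear},
meaning that the $n$th term of its minimal graded projective resolution is
finitely generated in degree $n$ for every $n$. Suppose that a minimal linear
presentation of $M$ is given. Choose \eqref{eq:pres} so that $P/PI\to M$ is
the projective cover in this presentation.

\begin{thm}
\begin{enumerate}
\item[(a)] We have $K=F\oplus F'$, where $F$ is generated by a finite reduced
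family $\{f^1_i\}$ of degree $1$, and $F'\subseteq PI$ is generated by a
reduced family.
\item[(b)] One can compute a finite reduced family of linear combinations of
the $f^1_ia$, with $a$ an arrow, such that the submodule $E$ it generates
gives a minimal linear presentation $E/EI\to F/FI\to\Omega\to0$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) We have $K_0=0$, and $K_1=\Omega_1$ is spanned by the columns of the given
presentation. Gaussian elimination gives a right uniform basis $\{f^1_i\}$ of
$K_1$ with distinct tips. These tips are roots of $K$. By Lemma
\ref{lem:basis} the $f^1_i$ extend to a reduced generating family of $K$, so
$K/F$ is projective. Since $\Omega$ is generated in degree $1$, the map
$PI\to K/F$ is onto. Let $F'$ be the image of a splitting, and choose a
reduced generating family for it.

(b) The surjection $F/FI\to\Omega$ is bijective in degree $1$, where both
modules are generated, so it is a projective cover. Its kernel $(F\cap PI)/FI$
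is generated in degree $2$, because $M$ is linear. As $(FI)_2=0$, the degree
$2$ part of this kernel is $F_2\cap(PI)_2$. This is the intersection of the
span of the $f^1_ia$ with the sum of the $f^0_hI_2$, and both are finite
dimensional. Gaussian elimination gives a right uniform basis of it with
distinct tips. This basis is reduced, since it lies in a single degree. The
map $E/EI\to(F\cap PI)/FI$ is then bijective in degree $2$, so it too is a
projective cover.
\end{proof}

Repeating (b) gives the minimal resolution of $M$ to any required length.

\end{document}
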